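\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\IP}{IP}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}
\newcommand{\N}{\mathbb N}
\newcommand{\fl}[2]{\lfloor #1\rfloor_{#2}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{question}{Question}[section]

\title{Lower Bounds for the Transfinite Hindman Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Beiglb\"ock and Towsner approximated Hindman's Theorem by a hierarchy of $\IP_\alpha$-sets whose levels $\omega$ and $\omega^2$ are partition regular. We show that no higher level below $\varepsilon_0$ is partition regular. The failure is abrupt: if every finite coloring of every $\IP_\beta$-set has a monochromatic $\IP_{\omega^2+1}$-set, then $\beta\geq\omega^{\omega^{\omega^\omega}}$.

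The same colorings show that the Paris--Harrington form of the Finite Unions Theorem is unprovable in $I\Sigma_3$. The corresponding form of Folkman's Theorem is known to have primitive recursive bounds.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\N$ is the set of positive integers and all ordinals are countable. For a finite or infinite sequence in $\N$, we let $FS(a_1,a_2,\ldots)$ be the set of sums $\sum_{i\in I}a_i$ over finite non-empty sets $I$ of indices. An $\IP$-set is a set containing $FS(a_1,a_2,\ldots)$ for an infinite sequence. Hindman's Theorem \cite{Hind74} says that one class of any finite coloring of $\N$ is an $\IP$-set.

Beiglb\"ock and Towsner \cite{BT} introduced the following measure of how close a set comes to being an $\IP$-set.

\begin{definition}
For $E\subseteq\N$ and $a\in\N$ put $E_a=E\cap(E-a)$. Every set is $\IP_0$. A set $E$ is $\IP_{\alpha+1}$ if $E_a$ is $\IP_\alpha$ for some $a\in E$. For a limit $\lambda$, it is $\IP_\lambda$ if it is $\IP_\alpha$ for all $\alpha<\lambda$.
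\end{definition}

The $\IP$-sets are exactly the sets which are $\IP_\alpha$ for all $\alpha$, and the first part of the next result is equivalent to Hindman's Theorem.

\begin{theorem}[\cite{BT}]\label{BT}
For every $\alpha$ there is a $\beta$ such that each finite coloring of an $\IP_\beta$-set has a monochromatic $\IP_\alpha$-set. If $\alpha$ is $\omega$ or $\omega^2$, one may take $\beta=\alpha$.
\end{theorem}

Let $H(\alpha)$ be the least such $\beta$, and call $\alpha$ \emph{partition regular} if $H(\alpha)\leq\alpha$. Beiglb\"ock and Towsner give a rapidly growing upper bound for $H$ and remark that it need not be optimal. Their lower bound is polynomial: a tree of height $\alpha\cdot\omega\cdot\alpha$ can be colored so that monochromatic trees have height at most $\alpha\cdot\omega$. This shows that $\omega^3$ is not partition regular, but it leaves open whether $\omega^\omega$ is, and whether $H$ grows rapidly at all.

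Our main result is that $H$ grows at least exponentially, and that it makes a very large jump immediately after $\omega^2$.

\begin{theorem}\label{Main}
Let $k\in\N$ and $\alpha\geq1$, and put $\beta=\omega^{\omega^{\omega^k}\cdot\alpha}$. There is an $\IP_\beta$-set with a coloring in $4^{k+1}+1$ colors which has no monochromatic $\IP_{\omega^2\cdot\alpha+1}$-set. In particular
\[H(\omega^2+1)\geq\omega^{\omega^{\omega^\omega}}.\]
\end{theorem}

This allows us to determine the partition regular ordinals below $\varepsilon_0$, and to restrict them everywhere else.

\begin{theorem}\label{Regular}
If $\alpha\geq 1$ is partition regular, then $\alpha\in\{1,\omega,\omega^2\}$ or $\omega^\alpha=\alpha$.
\end{theorem}

The second alternative does occur. By the pigeonhole principle every limit ordinal closed under $H$ is partition regular, and these ordinals are unbounded in $\omega_1$.

Our colorings also have a finite consequence. Spencer asked whether there are primitive recursive bounds for Folkman's Theorem when, following Paris and Harrington \cite{PH}, the number of generators is required to be at least the smallest generator. Mohsenipour and Shelah \cite{MS} showed that there are, by a proof which produces disjoint but interleaved finite sets. In the Finite Unions Theorem the sets come one after another, and we show that this changes the answer completely.

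For finite sets of integers write $x<y$ if $\max x<\min y$. Let $S(r,m)$ be the least $n$ such that for every $r$-coloring of the non-empty subsets of $[m,n]$ there are sets $x_1<\cdots<x_l$ with $l>\max x_1$, all of whose non-empty unions have the same color. This number exists by the finite unions form of Hindman's Theorem and compactness.

\begin{theorem}\label{Finite}
For every provably recursive function $F$ of $I\Sigma_3$ there is an $r$ such that $S(r,m)>F(m)$ for all large $m$. Consequently $I\Sigma_3$ does not prove that $S$ is total.
\end{theorem}

Earlier lower bounds of this kind concern infinite monochromatic sets. Blass, Hirst and Simpson \cite{BHS} showed that Hindman's Theorem implies $\mathsf{ACA}_0$, and Liao \cite{Liao} found a computable coloring with no $\Pi^0_3$ solution; see \cite{LP} for a current account. Closest to our topic, Carlucci, Mainardi and Zdanowski \cite{CMZ} derive from the Finite Unions Theorem that $X\mapsto\omega^X$ preserves well-orderings, which is an infinitary counterpart of a single exponential. As in that paper, and as in the stepping-up lemma of Erd\H{o}s and Hajnal (see \cite{GRS}), we look at the first place where two consecutive points differ. From \cite{BHS} and \cite{CKLZ} we take the idea of coloring a set by the parity of a number of distinguished gaps.

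The obstacle to going further is that a coloring sees only a union, and cannot tell where one of its blocks ends and the next begins. We attach an ultrametric space to each set, in such a way that appending a block grafts one space onto another. We then evaluate the space in a non-associative Latin square of order four. In this evaluation, a block taken from a long homogeneous sequence changes the value wherever it is grafted at a sufficient height, so the coloring never has to locate it.

Section \ref{Warm} introduces the $\IP_\beta$-sets to be colored and treats the easy case of Theorem \ref{Regular}. Section \ref{Spaces} is about ultrametric spaces and their values, and Section \ref{Gaps} defines the coloring. Theorems \ref{Main} and \ref{Regular} are proved in Section \ref{Proof}, and Theorem \ref{Finite} in Section \ref{FiniteSection}.

\section{Decomposable ordinals are not partition regular}\label{Warm}

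We use the following facts without comment. Supersets of $\IP_\alpha$-sets are $\IP_\alpha$, and $\IP_\alpha$-sets are $\IP_{\alpha'}$ for $\alpha'\leq\alpha$. Write $E_{a_1\ldots a_n}$ for $(E_{a_1\ldots a_{n-1}})_{a_n}$. If $a_i\in E_{a_1\ldots a_{i-1}}$ for each $i\leq n$, then every $s\in FS(a_1,\ldots,a_n)$ satisfies $s\in E$ and $E_{a_1\ldots a_n}\subseteq E_s$. If $E$ is $\IP_{\eta+n}$, such a sequence can be chosen so that $E_{a_1\ldots a_n}$ is $\IP_\eta$.

Fix $\beta$. A \emph{node} is a non-empty finite strictly decreasing sequence of ordinals below $\beta$. A \emph{chain} is a non-empty finite set of nodes, any two of which are comparable under extension. Choose an injection $e$ from the nodes into $\N$, and put
\[A_\beta=\Big\{\sum_{t\in C}3^{e(t)}\;\Big|\; C\text{ is a chain}\Big\}.\]
For $a\in A_\beta$ let $C(a)$ be the corresponding chain, $t(a)$ its longest node, and $w(a)$ the set of last entries of its nodes. No carries occur when two elements of $A_\beta$ are added in base $3$. Hence if $a,b,a+b\in A_\beta$, then $C(a)$ and $C(b)$ are disjoint and their union is the chain $C(a+b)$.

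\begin{lemma}
$A_\beta$ is an $\IP_\beta$-set.
\end{lemma}
\begin{proof}
Let $A^t$ consist of those $a$ for which all nodes of $C(a)$ properly extend $t$. We show by induction on the last entry $\gamma$ of $t$ that $A^t$ is $\IP_\gamma$; the empty sequence is allowed, with $\gamma=\beta$. Given $\gamma'<\gamma$, let $t'$ be $t$ followed by $\gamma'$, and let $a=3^{e(t')}$. Then $a\in A^t$ and $A^{t'}\subseteq (A^t)_a$, so $A^t$ is $\IP_{\gamma'+1}$.
\end{proof}

\begin{proposition}\label{Decomposable}
If $\alpha=\sigma+\tau$ with $\sigma,\tau<\alpha$, then $\alpha$ is not partition regular.
\end{proposition}
\begin{proof}
If $\alpha$ is finite then so is $A_\alpha$, and we color it injectively. Otherwise $\alpha>\omega$. Color $a\in A_\alpha$ according to whether $w(a)\subseteq[0,\sigma)$, $w(a)\subseteq[\sigma,\alpha)$, or neither.

Let $B$ be the third class and let $a\in B$. For every $b\in B_a$ the chain $C(b)$ contains an initial segment of $t(a)$, since all extensions of $t(a)$ end below $\sigma$. By disjointness, $B_a$ is not $\IP_{n+1}$, where $n$ is the length of $t(a)$. So $B$ is not $\IP_{\omega+1}$.

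For the other two classes we prove the following by induction on $\eta$. Let $E\subseteq A_\alpha$ be $\IP_\eta$, let $\rho\leq\gamma$, and let $Z$ be a finite set of nodes. Suppose that every node outside $Z$ which is used by an element of $E$ ends in $[\rho,\gamma)$. Then $\rho+\eta\leq\gamma+|Z|$.

Only the case $\eta=\eta'+1$ needs an argument. Choose $a\in E$ such that $E_a$ is $\IP_{\eta'}$. If $C(a)$ meets $Z$, apply the inductive hypothesis to $E_a$ and $Z\setminus C(a)$. If not, $t(a)$ ends in some $\gamma'\in[\rho,\gamma)$. Add to $Z$ the $j$ initial segments of $t(a)$ which end in $(\gamma',\gamma)$. The inductive hypothesis gives $\rho+\eta'\leq\gamma'+j+|Z|$, and the claim follows because $\gamma'+j+1\leq\gamma$.

Taking $Z=\emptyset$, we see that the first class is not $\IP_{\sigma+1}$ and the second is not $\IP_{\tau+1}$.
\end{proof}

\section{Values of Ultrametric Spaces}\label{Spaces}

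Define an operation on $\{0,1,2,3\}$ by the following table, in which $a*b$ stands in row $a$ and column $b$.
\[
\begin{array}{c|cccc}
*&0&1&2&3\\\hline
0&3&1&2&0\\
1&0&2&1&3\\
2&1&3&0&2\\
3&2&0&3&1
\end{array}
\]
Products are bracketed from the left. We need three properties of the table.
\begin{itemize}
\item[(L1)] It is a Latin square. So changing exactly one factor of a product changes the product.
\item[(L2)] If $a*b=b$ then $a\in\{0,1\}$.
\item[(L3)] If $b\in\{0,1\}$ then $a*b\neq a$ for every $a$.
\end{itemize}
Let $R_b$ be the permutation $a\mapsto a*b$. Permutations act on the right, and $1$ denotes the identity permutation.

\begin{definition}
A \emph{space} is a non-empty finite linearly ordered set $U$ together with a symmetric ordinal-valued function $d$ on pairs of distinct points, such that $d(p,p'')\leq\max\{d(p,p'),d(p',p'')\}$ for distinct $p,p',p''$. The distance $0$ is allowed. The first point of $U$ is called $o_U$.
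\end{definition}

Non-empty subsets of spaces are again spaces. For each ordinal $\theta$, the relation ``$p=q$ or $d(p,q)<\theta$'' is an equivalence relation. We call its classes \emph{$\theta$-classes}, and always list them in the order of their first points.

\begin{definition}
A space with one point has \emph{value} $0$. Otherwise let $\theta$ be the largest distance in $U$, let $C_0,\ldots,C_n$ be the $\theta$-classes, and put
\begin{equation}\label{val}
\val(U)=\val(C_0)*\val(C_1)*\cdots*\val(C_n).
\end{equation}
\end{definition}

Formula \eqref{val} holds for any $\theta$ which bounds the distances in $U$, since in the additional cases there is only one class.

Let $U_{<\theta}$ and $U_{\leq\theta}$ consist of $o_U$ together with the points at distance $<\theta$, respectively $\leq\theta$, from it. The $\theta$-classes of $U_{\leq\theta}$ are $U_{<\theta}$ and certain others $C_1,\ldots,C_n$, which we call the \emph{$\theta$-pieces} of $U$. Put
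\[\pi_\theta(U)=R_{\val(C_1)}\cdots R_{\val(C_n)}.\]
This is $1$ if no point is at distance $\theta$ from $o_U$, and in any case
\begin{equation}\label{layer}
\val(U_{\leq\theta})=\val(U_{<\theta})\,\pi_\theta(U).
\end{equation}

\begin{definition}
A space $W$ is a \emph{graft of $V$ onto $U$} if $W$ is the disjoint union of the subspaces $U$ and $V$, the set $V$ is an interval of $W$, we have $o_W=o_U$, and
\[d(p,q)=\max\{d(p,o_V),d(o_V,q)\}\qquad\text{for }p\in U,\ q\in V\setminus\{o_V\}.\]
The \emph{height} of the graft is $\min_{p\in U}d(p,o_V)$. The graft is \emph{final} if $V$ is a final segment of $W$.
\end{definition}

The next two lemmas show that a space which can be grafted at some height without being noticed is always noticed in a final graft of greater height.

\begin{lemma}\label{Low}
Let $W$ be a graft of $V$ onto $U$ of height $\ell$, with $d(o_U,o_V)=\ell$. If $\pi_\theta(W)=\pi_\theta(U)$ for all $\theta\geq\ell$, then $\pi_\theta(V)=1$ for all $\theta>\ell$, and $\val(V)\in\{0,1\}$.
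\end{lemma}
\begin{proof}
Let $\theta>\ell$. A point of $V$ is at distance $\theta$ from $o_U$ exactly when it is at distance $\theta$ from $o_V$, and it is then at distance at least $\theta$ from all of $U$. So the $\theta$-pieces of $W$ are those of $U$ together with those of $V$. The latter are consecutive in the list, because $V$ is an interval. Hence there are permutations $P,Q$ with
\[\pi_\theta(U)=PQ,\qquad \pi_\theta(W)=P\,\pi_\theta(V)\,Q,\]
and therefore $\pi_\theta(V)=1$.

The points of $V$ at distance $\ell$ from $o_U$ are those of $V_{\leq\ell}$, and they are at distance at least $\ell$ from all of $U$. So the list of $\ell$-pieces of $W$ arises from that of $U$ by inserting $V_{<\ell}$, followed by the $\ell$-pieces of $V$. With $b=\val(V_{<\ell})$, the same argument gives $R_b\,\pi_\ell(V)=1$. By \eqref{layer},
\[\val(V)=\val(V_{\leq\ell})=b\,R_b^{-1}.\]
Thus $\val(V)*b=b$, and (L2) applies.
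\end{proof}

\begin{lemma}\label{High}
Let $W$ be a final graft of $V$ onto $U$ of height $h$. If $\pi_\theta(V)=1$ for all $\theta\geq h$ and $\val(V)\in\{0,1\}$, then $\val(W)\neq\val(U)$.
\end{lemma}
\begin{proof}
Let $h=\theta_0<\cdots<\theta_n$ be the distances from $o_V$ in $W$ which are at least $h$. Let $W_i$ consist of $o_V$ and the points of $W$ at distance at most $\theta_i$ from it, and let $U_i=W_i\cap U$, which is non-empty. We show by induction that $\val(W_i)\neq\val(U_i)$; the case $i=n$ is the lemma.

Compute both values by \eqref{val} with $\theta=\theta_i$. The $\theta_i$-pieces of $V$ are classes of $W_i$. They come last in the list and contribute $\pi_{\theta_i}(V)=1$, so we may disregard them.

For $i=0$ the remaining classes are those of $U_0$, followed by $V_{<h}$. By \eqref{layer} we have $\val(V_{<h})=\val(V)$. Hence $\val(W_0)=\val(U_0)*\val(V)$, which differs from $\val(U_0)$ by (L3).

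For $i>0$ the remaining classes are those of $U_i$, except that $U_{i-1}$ is replaced by $W_{i-1}$. These two sets have the same first point, since the graft is final. The two products therefore differ in exactly one factor, and (L1) applies.
\end{proof}

\section{Trees of Gaps}\label{Gaps}

Write $\fl{\gamma}{\xi}$ for the result of deleting the terms with exponent below $\xi$ from the Cantor normal form of $\gamma$. Let $D(\gamma,\gamma')$ be the least $\xi$ with $\fl{\gamma}{\xi}=\fl{\gamma'}{\xi}$. This is $0$ if $\gamma=\gamma'$, and a successor otherwise. As $\fl{\gamma}{\xi}$ is monotone in $\gamma$,
\begin{equation}\label{max}
D(\gamma,\gamma'')=\max\{D(\gamma,\gamma'),D(\gamma',\gamma'')\}\qquad\text{if }\gamma\geq\gamma'\geq\gamma''.
\end{equation}

Let $\gamma=\omega^{\xi_1}+\cdots+\omega^{\xi_n}$ with $\xi_1\geq\cdots\geq\xi_n$, and let $0=\sigma_0<\sigma_1<\cdots<\sigma_n=\gamma$ be its \emph{partial sums}. We call $[\sigma_{j-1},\sigma_j)$ a \emph{cell} of $\gamma$, with \emph{exponent} $\xi_j$. Thus the ordinals below $\gamma$ fall into finitely many cells. From the normal form we read off the following.
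\begin{itemize}
\item[(C1)] If $\eta,\eta'$ lie in a cell of $\gamma$ with exponent $\xi$, then $D(\eta,\eta')\leq\xi$ and $D(\gamma,\eta)=\xi+1$.
\item[(C2)] If a cell of $\gamma$ has least element $\ell$ and exponent $\xi$, then $\fl{\eta}{\xi}=\ell<\fl{\gamma}{\xi}$ for every $\eta$ in the cell. Moreover $\fl{\eta}{\xi}$ is a partial sum of $\gamma$ whenever $\ell\leq\eta\leq\gamma$.
\end{itemize}

A \emph{word} is a non-empty finite set of ordinals, which we read from left to right in decreasing order. We write $u\succ v$ if $\min u>\max v$, and then $uv$ denotes $u\cup v$. For $y_1\succ\cdots\succ y_n$ let $FU(y_1,\ldots,y_n)$ be the set of non-empty unions. Put $r(w)=D(\max w,\min w)$.

\begin{definition}
Let $w$ be a word with at least two elements. A \emph{gap} of $w$ is a pair of consecutive elements $\gamma>\gamma'$, and its \emph{label} is $D(\gamma,\gamma')$. The binary tree $T(w)$ has the gaps as vertices. Its root is the leftmost gap with the largest label. The left and right subtrees are formed by the same rule from the gaps to the left and to the right of the root.
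\end{definition}

This is the Cartesian tree \cite{Vui} of the sequence of labels. Labels do not increase as we move away from the root, and by \eqref{max} the root has label $r(w)$.

The \emph{left depth} of a vertex is the number of times we can pass to a left child, starting from that vertex. The \emph{right depth} is defined likewise. The \emph{type} of a vertex is the pair of these two numbers modulo $2$, and the type of $w$ is the type of the root. A vertex is \emph{marked} if it has the same type as the root.

\begin{definition}
Let $\kappa<\omega$. Give an edge of $T(w)$ whose ends have labels $\eta,\eta'$ the weight $\fl{D(\eta,\eta')}{\kappa}$. The space $U_\kappa(w)$ consists of the marked vertices of $T(w)$. The distance between two of them is the largest weight on the path joining them. They are listed in preorder: a vertex comes first, then its left subtree, then its right subtree.
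\end{definition}

The first point of $U_\kappa(w)$ is the root. By \eqref{max}, its distance from another marked vertex with label $\eta$ is
\begin{equation}\label{rootdist}
\fl{D(r(w),\eta)}{\kappa}.
\end{equation}

Concatenating two words creates a new gap. The purpose of the marks is to keep this gap out of the space, so that concatenation becomes a graft.

\begin{lemma}\label{Concat}
Let $u\succ v$ be words with at least two elements, and suppose that $u$, $v$ and $uv$ have the same type. Put $\delta=D(\min u,\max v)$.
\begin{itemize}
\item[(a)] If $\delta\geq r(v)$, then $\delta\leq r(u)$, and $U_\kappa(uv)$ is a final graft of $U_\kappa(v)$ onto $U_\kappa(u)$ of height at least $\fl{D(\delta,r(v))}{\kappa}$.
\item[(b)] If $r(u)<\delta<r(v)$, then $U_\kappa(uv)$ is a graft of $U_\kappa(u)$ onto $U_\kappa(v)$ of height at least $\fl{D(\delta,r(u))}{\kappa}$.
\end{itemize}
\end{lemma}
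\begin{proof}
The gaps of $uv$ are those of $u$, a new gap $z$ with label $\delta$, and those of $v$.

(a) If $\delta>r(u)$, then $z$ is the root of $T(uv)$ and $T(u)$ is its left subtree. The left depths of the roots of $T(u)$ and $T(uv)$ then differ by one, contrary to our assumption on types. So $\delta\leq r(u)$.

Starting at the root of $T(u)$, pass to right children as long as the labels are at least $\delta$, and let $s$ be the last vertex reached. Then $T(uv)$ arises from $T(u)$ by making $z$ the right child of $s$. The former right subtree of $s$, which may be empty, becomes the left subtree of $z$, and $T(v)$ becomes the right subtree of $z$.

The left depths of the old vertices do not change. Their right depths change only on the path from the root to $s$, and there they all change by the same amount. This amount is even, since $u$ and $uv$ have the same type. So every old vertex keeps its type. The right depth of $z$ exceeds that of the root of $T(v)$ by one, so $z$ is unmarked. Hence the marked vertices of $T(uv)$ are exactly those of $T(u)$ and those of $T(v)$. Each of the two sets keeps its order, and the second follows the first.

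At most one edge of $T(u)$ has been altered, and it has been subdivided by a vertex of intermediate label. By \eqref{max} this preserves distances. Finally, every path from $T(u)$ to $T(v)$ passes through the edge from $z$ to the root of $T(v)$, which has weight $\fl{D(\delta,r(v))}{\kappa}$. This proves (a).

(b) Starting at the root of $T(v)$, pass to left children as long as the labels exceed $\delta$, and let $s$ be the last vertex reached. In $T(uv)$ the gap $z$ is the left child of $s$. Its left subtree is $T(u)$, and its right subtree is the former left subtree of $s$. The argument about types and distances is that of (a), with left and right exchanged. The root of $T(v)$ remains the root, the old vertices keep their relative order, and the subtree $T(u)$ is an interval in preorder. So we have a graft as claimed.
\end{proof}

\begin{definition}
Let $k\in\N$. The coloring $c_k$ gives all one-element words a single special color. Any other word $w$ is colored by its type together with the values $\val(U_\kappa(w))$ for $0\leq\kappa<k$.
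\end{definition}

Thus $c_k$ uses at most $4^{k+1}+1$ colors.

\section{A Proof of the Lower Bound}\label{Proof}

Fix $k\in\N$. The \emph{order} $\ord(w)$ of a word is the ordinal $\xi$ with
\[\omega^{\omega^k}\cdot\xi\leq r(w)<\omega^{\omega^k}\cdot(\xi+1).\]
Since $r(w)$ is never a limit ordinal, for $\alpha\geq1$ we have
\begin{equation}\label{small}
\ord(w)<\alpha\qquad\text{if }\max w<\omega^{\omega^{\omega^k}\cdot\alpha}.
\end{equation}

Given $\gamma$, there are by (C1) finitely many ordinals $\delta=D(\gamma,\gamma')$ with $\gamma'<\gamma$, and for each of them finitely many $\lambda=D(\delta,\eta)$ with $\eta<\delta$. Let $s(\gamma)\in\N$ be least such that $\gamma$ and all these $\delta$ and $\lambda$ have at most $s(\gamma)$ cells.

We use the finite version of the Finite Unions Theorem: for all $n$ and $q$ there is an $n'$ such that for any $q$-coloring of $FU(y_1,\ldots,y_{n'})$ this set contains words $z_1\succ\cdots\succ z_n$ with $FU(z_1,\ldots,z_n)$ monochromatic. The number $n'$ has a primitive recursive bound \cite[Proposition 2.19]{DK}.

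\begin{lemma}\label{Key}
There is an increasing primitive recursive function $N_k:\N\to\N$ with the following property. Suppose that $x\succ y_1\succ\cdots\succ y_N$, that $N\geq N_k(s(\min x))$, and that $c_k$ is constant on $FU(x,y_1,\ldots,y_N)$. Then $\ord(y)<\ord(x)$ for some $y\in FU(y_1,\ldots,y_N)$.
\end{lemma}
\begin{proof}
Put $\gamma=\min x$ and $s=s(\gamma)$. We thin the sequence three times, using the pigeonhole principle, the Finite Unions Theorem and Ramsey's Theorem. Each time the number of colors has an explicit bound in terms of $s$ and $k$, and at the end we need three words. This determines $N_k$.

Since $xy_1$ does not have the special color, all words under consideration have at least two elements. They all have the same type, so Lemma \ref{Concat} is available throughout.

Fewer than $s$ of the $y_i$ meet more than one cell of $\gamma$. After passing to a subsequence we may therefore assume that they all lie in a single cell. By (C1) there is a $\delta$ such that every union $y$ of them satisfies
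\[D(\min x,\max y)=\delta>r(y).\]
Lemma \ref{Concat}(a) gives $\delta\leq r(x)$.

Let $\Theta$ be the set of all partial sums of the ordinals $D(\delta,\eta)$ with $\eta<\delta$. It has at most $s(s+1)$ elements. By the Finite Unions Theorem we find unions $z_1\succ\cdots\succ z_n$ such that the following do not depend on $y\in Y=FU(z_1,\ldots,z_n)$:
\begin{itemize}
\item the cell of $\delta$ which contains $r(y)$;
\item the permutations $\pi_\theta(U_\kappa(y))$ for $\theta\in\Theta$ and $\kappa<k$.
\end{itemize}
By (C1), the ordinal $\lambda=D(\delta,r(y))$ is the same for all $y\in Y$, and $D(r(y),r(y'))<\lambda$ for $y,y'\in Y$. If $\lambda>\omega^k$, then
\[\fl{r(y)}{\omega^k}<\fl{\delta}{\omega^k}\leq\fl{r(x)}{\omega^k},\]
so $\ord(y)<\ord(x)$ and we are done. As $\lambda$ is a successor, it remains to derive a contradiction from $\lambda<\omega^k$.

Color each pair $i<j$ by whether $r(z_i)\geq r(z_j)$, and by the cell of $\lambda$ containing $D(r(z_i),r(z_j))$. By Ramsey's Theorem there are three words $u\succ z\succ v$ among the $z_i$ whose pairs have the same color. Let the corresponding cell have least element $\ell$ and exponent $\kappa$. Then $\kappa<k$, and from now on we write $U$ for $U_\kappa$.

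We claim that, for every $\theta\geq\ell$,
\begin{equation}\label{hom}
\pi_\theta(U(y))\text{ does not depend on }y\in Y.
\end{equation}
It is enough to show that a distance $\theta\geq\ell$ from the root in $U(y)$ belongs to $\Theta$. By \eqref{rootdist} we have $\theta=\fl{D(r(y),\eta)}{\kappa}$ for some $\eta\leq r(y)$. If $D(r(y),\eta)\leq\lambda$, then $\theta$ is a partial sum of $\lambda$ by (C2). Otherwise $D(r(y),\eta)=D(\delta,\eta)$ by \eqref{max}, and $\theta$ is a partial sum of $D(\delta,\eta)$. This proves the claim.

Next we find a graft to which Lemma \ref{Low} applies. Put $\delta'=D(\min u,\max v)$. Since $z$ lies between $u$ and $v$, we have $\delta'\geq r(z)$. There are two cases.

If $r(u)\geq r(z)\geq r(v)$, then Lemma \ref{Concat}(a) shows that $\delta'\leq r(u)$ and that $U(uv)$ is a graft of $U(v)$ onto $U(u)$. In this case put $y=v$.

If $r(u)<r(z)<r(v)$, then $\delta'>r(u)$, so Lemma \ref{Concat}(a) rules out $\delta'\geq r(v)$. By Lemma \ref{Concat}(b), $U(uv)$ is a graft of $U(u)$ onto $U(v)$. In this case put $y=u$.

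In both cases $r(y)\leq r(z)\leq\delta'\leq\max\{r(u),r(v)\}$, so that
\[D(r(z),r(y))\leq D(\delta',r(y))\leq D(r(u),r(v)).\]
The outer two ordinals lie in our cell, and hence so does the middle one. By (C2) the graft has height at least $\ell$. By \eqref{rootdist} the distance between the two roots is exactly $\ell$, so the height is $\ell$. In view of \eqref{hom}, Lemma \ref{Low} gives $\pi_\theta(U(y))=1$ for all $\theta>\ell$, and $\val(U(y))\in\{0,1\}$.

Finally we append $y$ to $x$. By Lemma \ref{Concat}(a) and (C2), $U(xy)$ is a final graft of $U(y)$ onto $U(x)$ of height at least $\fl{\lambda}{\kappa}>\ell$. Lemma \ref{High} gives $\val(U(xy))\neq\val(U(x))$. This contradicts $c_k(xy)=c_k(x)$.
\end{proof}

The generators of a finite sums set in $A_\beta$ may have interleaved chains. The next lemma removes the interleaving, at a cost of $\omega$ for each generator. Say that $b$ is \emph{beyond} $a$ if every node of $C(b)$ properly extends $t(a)$. In that case $w(a)\succ w(b)$ and $w(a+b)=w(a)w(b)$.

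\begin{lemma}\label{Order}
Let $a\in A_\beta$, and let $E\subseteq(A_\beta)_a$ be $\IP_{\eta+\omega\cdot N}$, where $N\in\N$. Then there are $b_1,\ldots,b_N$ such that $b_i\in E_{b_1\ldots b_{i-1}}$, the set $E_{b_1\ldots b_N}$ is $\IP_\eta$, and each term of $a,b_1,\ldots,b_N$ is beyond the preceding one.
\end{lemma}
\begin{proof}
By iteration it suffices to treat $N=1$. Let $t(a)$ have length $n$. As $E$ is $\IP_{\eta+n+1}$, it contains $n+1$ elements $b$ with pairwise disjoint chains, for each of which $E_b$ is $\IP_\eta$. All nodes of these chains are comparable with $t(a)$, and at most $n$ of the chains contain an initial segment of $t(a)$. So one of these elements is beyond $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Color $a\in A_\beta$ by $c_k(w(a))$, and let $B$ be a color class. We show by induction on $\xi$ that
\[\text{if }a\in B\text{ and }B_a\text{ is }\IP_{\omega^2\cdot\xi},\text{ then }\ord(w(a))\geq\xi.\]
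This is clear for $\xi=0$ and at limits. Suppose that it holds for $\xi$ and that $B_a$ is $\IP_{\omega^2\cdot(\xi+1)}$. Let $N=N_k(s(\min w(a)))$. Apply Lemma \ref{Order} to $E=B_a$, with $\eta=\omega^2\cdot\xi$, to obtain $b_1,\ldots,b_N$. Then $FS(a,b_1,\ldots,b_N)\subseteq B$, so Lemma \ref{Key} applies to the words $w(a)\succ w(b_1)\succ\cdots\succ w(b_N)$. It yields $b\in FS(b_1,\ldots,b_N)$ with $\ord(w(b))<\ord(w(a))$.

Now $b\in B$, and $B_b$ contains the $\IP_{\omega^2\cdot\xi}$-set $E_{b_1\ldots b_N}$. The inductive hypothesis gives $\ord(w(b))\geq\xi$, whence $\ord(w(a))\geq\xi+1$.

If $B$ were $\IP_{\omega^2\cdot\alpha+1}$, some $a\in B$ would thus have $\ord(w(a))\geq\alpha$, contrary to \eqref{small}. The last assertion of the theorem follows by taking $\alpha=1$ and letting $k$ increase.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Regular}]
By Proposition \ref{Decomposable}, a partition regular $\alpha\geq1$ has the form $\omega^\xi$. Suppose that $3\leq\xi<\omega^\xi$. Then $\omega^2\cdot\xi<\omega^\xi$: this is clear for finite $\xi$, and for infinite $\xi$ we have $\omega^2\cdot\xi<\omega^2\cdot\omega^\xi=\omega^\xi$. Theorem \ref{Main} now gives
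\[H(\alpha)\geq H(\omega^2\cdot\xi+1)>\omega^{\omega^\omega\cdot\xi}\geq\alpha,\]
a contradiction. So $\xi\leq2$ or $\xi=\omega^\xi=\alpha$.
\end{proof}

\section{A Paris--Harrington Form of the Finite Unions Theorem}\label{FiniteSection}

Below $\varepsilon_0$ we use the usual fundamental sequences. For an ordinal in normal form, $(\sigma+1)[n]=\sigma$, $(\sigma+\omega^{\xi+1})[n]=\sigma+\omega^\xi\cdot n$, and $(\sigma+\omega^\lambda)[n]=\sigma+\omega^{\lambda[n]}$ when $\lambda$ is a limit. The Hardy functions are given by $h_0(m)=m$ and $h_\beta(m)=h_{\beta[m]}(m+1)$. We need the classical fact that every provably recursive function of $I\Sigma_3$ is eventually dominated by $h_\beta$ for some $\beta<\omega^{\omega^{\omega^\omega}}$; see \cite{FW} or \cite[Chapter IV]{HP}.

Call a coloring of the non-empty subsets of an interval \emph{bad} if there are no $x_1<\cdots<x_l$ with $l>\max x_1$ whose non-empty unions are monochromatic. To absorb the function $N_k$ of Lemma \ref{Key} we first need a weak lower bound. It comes from a coloring of the kind used for graphs by Erd\H{o}s and Mills \cite{EM}. Let $F_0(m)=m+1$, and let $F_{j+1}(m)$ be the result of applying $F_j$ to $m$ a total of $m$ times.

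\begin{lemma}\label{Ack}
For every $m\in\N$, the interval $[m,F_j(m))$ has a bad coloring in $j+1$ colors.
\end{lemma}
\begin{proof}
This is trivial for $j=0$. The interval $[m,F_{j+1}(m))$ splits into $m$ intervals which, by induction, have bad colorings in the same $j+1$ colors. Give a new color to every set which meets two of these intervals. A sequence whose unions have an old color lies in a single interval. A sequence in the new color has fewer than $m$ terms, since distinct terms cross distinct boundaries.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Finite}]
Fix $k$ and $\beta<\omega^{\omega^{\omega^k}}$. We first find an $r$ and a strictly increasing primitive recursive $g$ such that
\begin{equation}\label{hardy}
S(r,g(m))\geq h_\beta(m)\qquad\text{for all }m\in\N.
\end{equation}

Given $m$, let $h=h_\beta(m)$, and define $\gamma_m=\beta$ and $\gamma_{i+1}=\gamma_i[i]$ for $m\leq i<h$. This sequence is strictly decreasing. Define a norm by $\|0\|=0$ and $\|\sum_j\omega^{\xi_j}\|=\sum_j(1+\|\xi_j\|)$ for sums in normal form. Then $\|\gamma[n]\|\leq n\|\gamma\|$ for $n\geq 1$. Also $s(\gamma)\leq\|\gamma\|+1$, because $\gamma$ has at most $\|\gamma\|$ cells and $\|D(\gamma,\gamma')\|\leq\|\gamma\|$ for $\gamma'<\gamma$. Hence $s(\gamma_i)\leq i!\,\|\beta\|+1$. Put
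\[g(i)=2N_k(i!\,\|\beta\|+1)+i,\qquad I_i=[g(i),g(i+1)).\]
The function $g$ does not depend on $m$. It is primitive recursive, so there is a $j$ with $g(n+1)\leq F_j(n)$ for all $n\geq2$. Then $g(i+1)\leq F_j(g(i))$, and by Lemma \ref{Ack} each $I_i$ has a bad coloring in $j+1$ colors.

Now color the non-empty subsets $x$ of $[g(m),g(h))$. If $x$ lies in one $I_i$, use the bad coloring of $I_i$. Otherwise, with a separate set of colors, use $c_k(\bar x)$, where $\bar x=\{\gamma_i\mid x\cap I_i\neq\emptyset\}$. The total number $r$ of colors does not depend on $m$.

Suppose that $x_1<\cdots<x_l$ have monochromatic unions and that $l>\max x_1$. A color of the first kind would put the whole sequence in one $I_i$, which is impossible. So each term meets at least two intervals, and therefore $\bar x_1\succ\bar x_3\succ\bar x_5\succ\cdots$. The coloring $c_k$ is constant on the unions of these words. If $\max x_1\in I_i$, then $\min\bar x_1=\gamma_i$ and $l>g(i)$, so at least $N_k(s(\gamma_i))$ words follow $\bar x_1$. By \eqref{small} all our words have order $0$. This contradicts Lemma \ref{Key}. So the coloring is bad, and \eqref{hardy} follows.

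Let $F$ be provably recursive in $I\Sigma_3$; we may assume that it is increasing. The function $G(m)=F(F_m(m))$ is also provably recursive in $I\Sigma_3$. Choose $k$ and $\beta<\omega^{\omega^{\omega^k}}$ such that $h_\beta$ eventually dominates $G$, and take $r$ and $g$ as above. For large $m$ we have $g(m+1)\leq F_m(m)$. As $S$ is monotone in both arguments, for large $m$ and $g(m)\leq n<g(m+1)$ we obtain
\[S(r,n)\geq S(r,g(m))\geq h_\beta(m)>G(m)\geq F(n).\]
It follows that $n\mapsto S(n,n)$ eventually dominates every provably recursive function of $I\Sigma_3$, so it is not one of them.
\end{proof}

\section{Further Developments}

We have no upper bound to match Theorem \ref{Main}, and the first value of $H$ past $\omega^2$ remains undetermined.

\begin{question}
Is $H(\omega^2+1)=\omega^{\omega^{\omega^\omega}}$? Does Peano Arithmetic prove that $S$ is total?
\end{question}

To add a further exponential one would like to apply the construction of Section \ref{Gaps} again, to the tree of classes of $U_\kappa(w)$. We have not been able to do this. The construction relies on the fact that $T(v)$ enters $T(uv)$ as a single subtree. In a graft of spaces, by contrast, the pieces of $V$ may be attached at many different levels.

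The corresponding question for large $\alpha$ is whether Theorem \ref{Regular} has a converse.

\begin{question}
Is $\varepsilon_0$ partition regular? Is every ordinal $\alpha$ with $\omega^\alpha=\alpha$?
\end{question}

This is an ordinal counterpart of the question whether Hindman's Theorem is provable in $\mathsf{ACA}_0$, which our results do not decide.

\end{document}
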